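\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\Li}{\operatorname{Li}_2}

\title{The range of the second exponent in the Prellberg--Stanton nonnegativity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ai, Mu and Zhu proved a conjecture of Prellberg and Stanton by showing that
$\qbinom nm\frac{1-q}{(1-q^n)(1-q^{n+1})}$ has nonnegative coefficients for $3\le m\le n-3$, and Prellberg proved a polynomial version. We replace $n+1$ by an arbitrary exponent $s$, and the Gaussian polynomial by an arbitrary $q$-multinomial coefficient. Let $\delta$ be its degree, $r>1$ the greatest common divisor of its lower entries, and $p$ the least prime factor of $r$. In an explicit range reaching $(1-1/p)\delta+1$, nonnegativity holds if and only if $\gcd(s,r)=1$, and it holds in polynomial form. No larger range works for all parameters. We also locate, for every multinomial coefficient, the value of $s$ at which nonnegativity stops, with an error $O(n)$ that cannot be reduced to $o(n)$. The proofs use a reflection formula, Lyndon words and semi-invariants.
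\end{abstract}

\tableofcontents

\section{Introduction}

We use the notation
\[
 [n]_q=\frac{1-q^n}{1-q},\qquad (x;q)_n=\prod_{i=0}^{n-1}(1-xq^i),\qquad
 \qbinom{n}{m_1,\ldots,m_\ell}=\frac{(q;q)_n}{\prod_{i}(q;q)_{m_i}},
\]
where $n=m_1+\cdots+m_\ell$, and we put $\qbinom nm=\qbinom n{m,n-m}$. The coefficient of $q^k$ in a power series $A(q)$ is denoted by $A_k$, and is zero for $k<0$. The notation $A(q)\ge_q0$ means that $A_k\ge0$ for all $k$.

A counting sequence is nondecreasing precisely when $1-q$ times its generating function has nonnegative coefficients. Friedman, Joichi and Stanton \cite{FJS} studied this property for partitions with parts in a given set. Prellberg and Stanton \cite{PS} settled a conjecture left open there, and conjectured in turn that
\[
 \qbinom nm\frac{1-q}{(q^n;q)_m}\ge_q0\qquad(0<m<n),
\]
unless $n$ is even and $m\in\{2,n-2\}$. Two proofs appeared in October 2026, each of them through a stronger statement.

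\begin{thm}[Ai, Mu and Zhu \cite{AMZ}]\label{thm:AMZ}
For $3\le m\le n-3$, we have $\qbinom nm\frac{1-q}{(1-q^n)(1-q^{n+1})}\ge_q0$.
\end{thm}

\begin{thm}[Prellberg \cite{Pre}]\label{thm:Pre}
For $0<m<n$, unless $n$ is even and $m\in\{2,n-2\}$, the quotient $\frac{[m]_{q^{n+1}}}{[n]_q}\qbinom nm$ is a polynomial with nonnegative coefficients.
\end{thm}

An older theorem of Brunetti and Del Lungo \cite{BDL} gives the same conclusion for $\frac{[r]_q}{[n]_q}\qbinom nm$, where $r=\gcd(n,m)$. The case $r=1$ is due to Haiman \cite{Hai} and Andrews \cite{And}.

These results belong to one family. Let $\bm=(m_1,\ldots,m_\ell)$, where $\ell\ge2$ and $1\le m_1\le\cdots\le m_\ell$. Put
\[
 n=\sum_im_i,\qquad r=\gcd(m_1,\ldots,m_\ell),\qquad \delta=\sum_{i<j}m_im_j,\qquad
 B(q)=\qbinom n{m_1,\ldots,m_\ell},
\]
so that $\deg B=\delta$. For a positive integer $s$, define
\[
 G_s(q)=\frac{(1-q)B(q)}{(1-q^n)(1-q^s)},\qquad
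 R_s(q)=\frac{[r]_{q^s}}{[n]_q}B(q)=(1-q^{rs})G_s(q).
\]
Clearly $R_s(q)\ge_q0$ implies $G_s(q)\ge_q0$. The theorems above concern $\ell=2$ with $s=n+1$ or $s=1$. We ask which exponents $s$ give nonnegative coefficients. If $r=1$, they all do (see \cite[Section~10]{RSW} or Lemma~\ref{lem:reflect}). When $r>1$, we always write $p$ for the least prime factor of $r$.

\begin{thm}\label{thm:range}
Let $r>1$ and $T=(p-1)(\delta/p-1)$. Suppose that
\begin{equation}\label{eq:range}
 1\le s\le T,\qquad\text{or}\qquad s=T-1+t\ \text{ for a positive divisor $t$ of }p+1.
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\gcd(s,r)=1$;
\item[\rm(b)] $R_s(q)$ is a polynomial with nonnegative coefficients;
\item[\rm(c)] $G_s(q)\ge_q0$.
\end{itemize}
If $\bm=(p,n-p)$, then $G_s(q)$ has a negative coefficient for every $s$ outside \eqref{eq:range}.
\end{thm}

For $p\in\{2,3\}$ and $p\nmid s$, condition \eqref{eq:range} says simply that $s\le(1-1/p)\delta+1$. For every $p$, it covers all $s\le\delta/2$ coprime to $r$. The exponent $n+1$ gives the following special case.

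\begin{cor}\label{cor:PS}
Unless $n$ is even and $\bm=(2,n-2)$, the quotient $R_{n+1}(q)$ is a polynomial with nonnegative coefficients.
\end{cor}

For $\ell=2$, division by $1-q^{r(n+1)}$ gives Theorem~\ref{thm:AMZ}, and multiplication by $[m/r]_{q^{r(n+1)}}$ gives Theorem~\ref{thm:Pre}.

Theorem~\ref{thm:range} is a complete classification when $\bm=(p,n-p)$. For other $\bm$, nonnegativity can persist much further. Our second theorem finds where it stops.

\begin{thm}\label{thm:cutoff}
Let $r>1$, and let $\tau$ be the number of coefficients of $B(q)$ that are at least $p\binom{n/p}{m_1/p,\ldots,m_\ell/p}$.
\begin{itemize}
\item[\rm(i)] If $s\le\tau-400n$ and $\gcd(s,r)=1$, then $R_s(q)$ is a polynomial with nonnegative coefficients.
\item[\rm(ii)] If $s\ge\tau+400n$, then $G_s(q)$ has a negative coefficient.
\end{itemize}
\end{thm}

The constant $400$ is not optimized. A window of width proportional to $n$ is unavoidable for any cutoff; see Remark~\ref{rem:window}. When the entries grow proportionally, $\tau$ has order $n^2$ and is given by the dilogarithm $\Li(x)=\sum_{j\ge1}x^j/j^2$.

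\begin{cor}\label{cor:limit}
Fix $\ell$ and $p$, and let $n\to\infty$ with $m_i/n\to\rho_i>0$. Put $H=-\sum_i\rho_i\log\rho_i$ and
\[
 \Lambda(y)=\frac1y\Bigl((\ell-1)\frac{\pi^2}6+\Li(e^{-y})-\sum_i\Li(e^{-\rho_iy})\Bigr),\qquad
 \alpha=\max_{y>0}\frac{H/p-\Lambda(y)}y.
\]
Then $\tau/n^2\to\sum_{i<j}\rho_i\rho_j-2\alpha$.
\end{cor}

For example, for $\qbinom{2m}m$ with $m$ even, the cutoff is $(\theta+o(1))m^2$, where numerically $\theta\approx0.852$. Theorems~\ref{thm:AMZ} and~\ref{thm:Pre} treat $s=2m+1$.

The obstruction is that $B(q)/[n]_q$ has poles at the nontrivial $r$th roots of unity, so its coefficients are eventually periodic and take both signs. Both \cite{AMZ} and \cite{Pre} remove these poles by subtracting a M\"obius correction. We keep them. In Section~\ref{sec:reduction} we express the periodic part through Lyndon words, and reduce the problem for every $s$ to a lower bound for a sum of two coefficients. Section~\ref{sec:families} proves that bound in the range \eqref{eq:range}. Section~\ref{sec:compare} estimates the same coefficients from both sides, and Section~\ref{sec:proofs} completes the proofs.

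We borrow several tools. The kernel vectors of Section~\ref{sec:kernel}, and the embedding of partitions scaled by $p$, appear in both \cite{AMZ} and \cite{Pre}. Separating families of partitions by a few odd parts is an idea of \cite{Pre}, where multinomial coefficients are also treated, in connection with the orbit polynomials of \cite{RSW}.

\section{Gaussian polynomials and kernel vectors}\label{sec:kernel}

The \emph{weight} of a partition, or of a tuple of partitions, is the sum of all its parts. The \emph{cost} of a partition is twice its number of even parts plus three times its number of odd parts. Recall that $\qbinom{x+y}x$ enumerates by weight the partitions with at most $y$ parts, each at most $x$. We write $\Delta P_k=P_k-P_{k-1}$.

For a single factor, part (i) of the next lemma is \cite[Section~2]{AMZ} and \cite[Lemma~1]{Pre}. Part (ii) uses the ring property of semi-invariants, as in \cite{CJ}.

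\begin{lem}\label{lem:kernel}
Let $P(q)=\prod_{i=1}^h\qbinom{a_i+b_i}{a_i}$, where all $a_i,b_i\ge1$.
\begin{itemize}
\item[\rm(i)] If $k\le\frac12\deg P$, then $\Delta P_k$ is at least the number of tuples $(\nu^1,\ldots,\nu^h)$ of weight $k$ in which $\nu^i$ has parts in $[2,a_i]$ and cost at most $b_i$. In particular, the symmetric polynomial $P$ is unimodal.
\item[\rm(ii)] Let $a_1\ge3$ and $2\le w\le a_1+2$, and obtain $\widetilde P$ from $P$ by replacing $b_1$ with $b_1+5$. Then $\Delta\widetilde P_{k+w}\ge\Delta P_k$ whenever $k+w\le\frac12\deg\widetilde P$.
\end{itemize}
\end{lem}

\begin{proof}
Take variables $x_{i,j}$ of weight $j$, for $0\le j\le a_i$. Let $V_k$ be spanned over $\mathbb Q$ by the monomials of weight $k$ that have degree $b_i$ in the $i$th set of variables for every $i$. Then $\dim V_k=P_k$. Put $\mathcal D=\sum_i\sum_{j\ge1}x_{i,j-1}\,\partial/\partial x_{i,j}$. The space $\bigoplus_kV_k$ is the $\mathfrak{sl}_2$-module $\bigotimes_iS^{b_i}(S^{a_i}\mathbb Q^2)$, with raising operator $\mathcal D$, and $V_k$ is its weight space for $\deg P-2k$. Hence
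\[
 \dim(V_k\cap\ker\mathcal D)\ge\Delta P_k,\qquad\text{with equality for }k\le\tfrac12\deg P.
\]
This is the Cayley--Sylvester formula.

Following \cite{Pre}, put $\Phi_i(y)=\sum_jx_{i,j}y^j$. For $2\le j\le a_i$, let $f_{i,j}$ be the coefficient of $y^j$ in $\Phi_i(y)\Phi_i(-y)$ if $j$ is even, and in $\Phi_i(y)^2\Phi_i(-2y)$ if $j$ is odd. Since $\mathcal D\Phi_i(y)\equiv y\Phi_i(y)\pmod{y^{a_i+1}}$, we have $\mathcal Df_{i,j}=0$. In a lexicographic order with $x_{i,j}>x_{i,j-1}$, the leading term of $f_{i,j}$ is $2x_{i,0}x_{i,j}$ or $(2-2^j)x_{i,0}^2x_{i,j}$, respectively.

To a tuple as in (i), attach the product of the $f_{i,j}$ over all $i$ and all parts $j$ of $\nu^i$, and multiply by powers of the $x_{i,0}$ to reach the degrees $b_i$. These elements of $V_k\cap\ker\mathcal D$ have distinct leading monomials, which proves (i).

For (ii), one of the partitions $(w)$ and $(w-2,2)$ has parts in $[2,a_1]$ and cost at most $5$. It gives a nonzero element of $\ker\mathcal D$ of weight $w$ and degree $5$ in the first set of variables. Multiplication by this element embeds the kernel of weight $k$ for $P$ in the kernel of weight $k+w$ for $\widetilde P$.
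\end{proof}

\section{A reduction to two coefficients}\label{sec:reduction}

\subsection{Lyndon words and a reflection formula}

Put
\[
 C(q)=\frac{B(q)}{[n]_q},\qquad D=\delta-n+1,
\]
so that $G_s=C/(1-q^s)$, $R_s=[r]_{q^s}C$ and $D\equiv1\pmod r$.

A word has \emph{content} $\bm$ if the letter $i$ occurs $m_i$ times. A \emph{Lyndon word} is a word that is lexicographically smaller than all its other rotations. For $d\mid r$, let $M_d$ and $L_d$ be the numbers of words and of Lyndon words of content $\bm/d$. The weakly increasing word is Lyndon, so $L_d\ge1$. Every word is uniquely a power of a rotation of a Lyndon word. Hence, for $g\mid r$,
\begin{equation}\label{eq:ML}
 M_g=\sum_{g\mid d\mid r}\frac nd\,L_d.
\end{equation}
Define
\[
 \Pi=\sum_{d\mid r,\ d>1}L_d,\qquad
 \pi_k=\sum_{d\mid r,\ d>1}L_d\bigl(\mathbf1_{d\mid k}-\mathbf1_{d\mid k-1}\bigr).
\]
Note that $\pi_k=-\Pi$ when $k\equiv1\pmod r$. Part (i) below is the cyclic sieving phenomenon for words \cite{RSW}.

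\begin{lem}\label{lem:reflect}
For every $\bm$ and every integer $k$, the following hold.
\begin{itemize}
\item[\rm(i)] $\sum_{j\equiv k\ (\mathrm{mod}\ n)}B_j=\sum_{d\mid\gcd(k,r)}L_d$.
\item[\rm(ii)] $C_k=C_{D-k}+\pi_k$.
\item[\rm(iii)] $C_k\ge C_{k-n}\ge0$ if $k\le\delta/2$.
\end{itemize}
In particular, if $r=1$, then $C(q)$ is a polynomial with nonnegative coefficients.
\end{lem}

\begin{proof}
Let $\zeta$ be a root of unity of order $g\mid n$. By the $q$-Lucas theorem, $B(\zeta)$ equals $M_g$ if $g\mid r$ and vanishes otherwise. By \eqref{eq:ML}, the polynomial $\sum_{d\mid r}L_d[n/d]_{q^d}$ has the same value at $\zeta$. The two polynomials are therefore congruent modulo $q^n-1$, which is (i).

We have $C_k=\sum_{j\ge0}\Delta B_{k-jn}$, so (iii) follows from the unimodality of $B$. By (i), $\pi_k=\sum_{j\in\mathbb Z}\Delta B_{k+jn}$. Since $\Delta B_i=-\Delta B_{\delta+1-i}$, the terms with $j\ge1$ add up to $-C_{D-k}$. This proves (ii).
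\end{proof}

From now on we assume $r>1$.

\begin{lem}\label{lem:Pi}
We have $pM_p\le n\Pi\le4pM_p$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:ML} with $g=p$. For the second, let $d>1$ divide $r$, and put $j=r/p-r/d\ge0$. Appending $j$ words of content $\bm/r$ to a word of content $\bm/d$ shows that $M_p\ge2^jM_d$. Also $d/p=1+jd/r\le1+j$. Thus $nL_d\le dM_d\le(j+1)2^{-j}pM_p$. Distinct $d$ give distinct $j$, and $\sum_{j\ge0}(j+1)2^{-j}=4$.
\end{proof}

\subsection{The criterion}

Suppose that $\gcd(s,r)=1$, and let $d>1$ divide $r$. For an integer $u$, put $\epsilon_d(u)=1$ if the progression $u+s,u+2s,\ldots$ meets the class $1$ modulo $d$ before it meets the class $0$. Otherwise put $\epsilon_d(u)=0$. If $u+v=D-s$, then
\begin{equation}\label{eq:eps}
 \epsilon_d(u)=0\qquad\text{whenever }u\equiv1\text{ or }v\equiv1\pmod d.
\end{equation}
Indeed, in the first case the class $1$ is the last to be met, and in the second case $u+s\equiv0\pmod d$.

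\begin{prop}\label{prop:criterion}
Let $s\ge1$.
\begin{itemize}
\item[\rm(i)] If $\gcd(s,r)>1$, then $G_s(q)$ has a negative coefficient.
\item[\rm(ii)] If $\gcd(s,r)=1$, then $R_s(q)$ is a polynomial. Its coefficients are nonnegative provided that
\begin{equation}\label{eq:two}
 C_u+C_v\ge\sum_{d\mid r,\ d>1}\epsilon_d(u)L_d
\end{equation}
for all integers $u,v\le D/2$ with $u+v=D-s$.
\item[\rm(iii)] If $u+v=D-s$, $\max(u,v)<s$ and $J\ge1$, then
\[
 [q^{u+Js}]G_s(q)=C_u+C_v+\sum_{j=1}^J\pi_{u+js}.
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $j$ run through $r$ consecutive integers. If $\gcd(d,s)=1$, then $1+js$ meets the classes $0$ and $1$ modulo $d$ equally often. If $\gcd(d,s)>1$, as happens for $d=r$, it meets the class $1$ but not the class $0$. So $\sum_j\pi_{1+js}<0$. Since $C_k=\pi_k$ for $k>D$, the coefficient $[q^{1+Js}]G_s=\sum_{j\le J}C_{1+js}$ tends to $-\infty$ as $J\to\infty$.

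(ii) The coefficient of $q^k$ in $R_s$ is the sum of $C_i$ over $I=\{k,k-s,\ldots,k-(r-1)s\}$. If all elements of $I$ are at most $D/2$, the sum is nonnegative. If all exceed $D/2$, then $\sum_{i\in I}\pi_i=0$, since $I$ is a complete residue system modulo $r$. The sum then equals $\sum_{i\in I}C_{D-i}$, which is nonnegative and vanishes for large $k$.

In the remaining case, let $u$ be the largest element of $I$ not exceeding $D/2$. Write $k=u+Js$ with $J\ge1$, and put $v=D-u-s<D/2$. Apply Lemma~\ref{lem:reflect}(ii) to $u+s,\ldots,u+Js$ and discard nonnegative terms. This gives
\[
 [q^k]R_s\ge C_u+C_v+\sum_{j=1}^J\pi_{u+js}.
\]
The progression meets the classes $0$ and $1$ modulo $d$ alternately. Hence $d$ contributes at least $-\epsilon_d(u)L_d$ to the last sum, and \eqref{eq:two} applies.

(iii) The coefficient is $\sum_{j\le J}C_{u+js}$. The terms with $j<0$ vanish. For $j\ge1$ we have $C_{u+js}=C_{v-(j-1)s}+\pi_{u+js}$, and $C_{v-(j-1)s}=0$ for $j\ge2$.
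\end{proof}

The next lemma is where the divisors of $p+1$ enter.

\begin{lem}\label{lem:floor}
Let $s$ satisfy \eqref{eq:range} and $\gcd(s,r)=1$, and let $u+v=D-s$. Then $u+v\ge\delta/p-n$. If $\epsilon_p(u)=1$, then also
\[
 \lfloor u/p\rfloor+\lfloor v/p\rfloor\ge\delta/p^2-n/p.
\]
\end{lem}

\begin{proof}
Write $s=T-1+t$, so that $t\le1$ or $t\mid p+1$. Then $s\equiv t\pmod p$ and
\[
 u+v=\delta/p-n+p+1-t,
\]
which gives the first assertion.

Suppose that the second inequality fails. The residues $\bar u,\bar v\in[0,p-1]$ of $u,v$ modulo $p$ then satisfy $\bar u+\bar v\ge2p+1-t$. So $i=p-\bar u$ lies in $[1,t-2]$. In particular $t\ge3$, and $w=(p+1)/t$ is an integer with $ws\equiv1\pmod p$. Modulo $p$, the number $u+js$ is $0$ for $j=iw$ and is $1$ for $j=(i+1)w$. Since $1\le iw<(i+1)w\le(t-1)w\le p$, we get $\epsilon_p(u)=0$.
\end{proof}

\section{Positivity from two families of partitions}\label{sec:families}

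In this section we prove \eqref{eq:two} in the range \eqref{eq:range}. Put $a=m_1$, $b=n-a$ and $n_i=m_{i+1}+\cdots+m_\ell$. For $d\mid r$, let $B^{(d)}(q)$ be the $q$-multinomial coefficient of $\bm/d$, and put
\[
 Y^{(d)}(q)=\prod_{i=2}^{\ell-1}\qbinom{(m_i+n_i)/d}{m_i/d},\qquad
 P^{(d)}(q)=\qbinom{n/d-1}{a/d-1}Y^{(d)}(q).
\]
Then
\begin{equation}\label{eq:BP}
 \frac{B^{(d)}(q)}{1-q^{n/d}}=\frac{P^{(d)}(q)}{1-q^{a/d}}.
\end{equation}
In particular, $C_k=\sum_{j\ge0}\Delta P^{(1)}_{k-ja}$, and $\deg P^{(1)}=\delta-b\ge D$.

Let $\mathcal F_k$ be the set of tuples $(\nu^1,\ldots,\nu^{\ell-1})$ such that
\begin{itemize}
\item $\nu^1$ has parts in $[2,a-1]$ and cost at most $b$;
\item for $i\ge2$, $\nu^i$ has parts in $[2,m_i]$ and cost at most $n_i$;
\item the weight is at most $k$ and is congruent to $k$ modulo $a$.
\end{itemize}
Lemma~\ref{lem:kernel}(i) gives
\begin{equation}\label{eq:F}
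 C_k\ge|\mathcal F_k|\quad\text{and}\quad C_k\ge C_{k-a}\qquad(k\le D/2).
\end{equation}
We construct two disjoint subsets of $\mathcal F_k$. The first accounts for the divisor $p$ in \eqref{eq:two}, and the second for all the other divisors together.

\subsection{The least prime divisor}

Let $\eta_j$ be the coefficient of $q^j$ in \eqref{eq:BP} for $d=p$.

\begin{lem}\label{lem:first}
If $k\not\equiv1\pmod p$, then $\mathcal F_k$ has a subset of size $\eta_{\lfloor k/p\rfloor}$ with the following property. If $p=2$, all parts of $\nu^1$ are even. If $p$ is odd, all parts of $\nu^1$ except possibly the largest are divisible by $p$.
\end{lem}

\begin{proof}
Write $k=pj+\rho$ with $\rho\in\{0,\ldots,p-1\}$ and $\rho\ne1$. The polynomial $P^{(p)}$ enumerates the tuples $(\lambda^1,\ldots,\lambda^{\ell-1})$ in which $\lambda^1$ has at most $b/p$ parts, each at most $a/p-1$, and $\lambda^i$ has at most $n_i/p$ parts, each at most $m_i/p$, for $i\ge2$. The number $\eta_j$ counts those whose weight is at most $j$ and congruent to $j$ modulo $a/p$.

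Multiply all parts by $p$. If $\rho>0$, add $\rho$ to the largest part of the first partition, or create the part $\rho$ if that partition is empty. This map is injective. The first partition now has at most $b/p$ parts, all in $[2,a-1]$. Every part costs at most $p$, because $\rho=0$ when $p=2$. So the image lies in $\mathcal F_k$.
\end{proof}

\begin{lem}\label{lem:eta}
If $i+j\ge\delta/p^2-n/p$, then $\eta_i+\eta_j\ge L_p$.
\end{lem}

\begin{proof}
Put $\delta'=\delta/p^2$, $n'=n/p$ and $a'=a/p\le n'/2$. Assume $i\le j$, and put $i^*=\delta'-n'-j$. Then $i^*\le i$ and $i^*\le(\delta'-n')/2$. The symmetry of $B^{(p)}$, and Lemma~\ref{lem:reflect}(i) applied to $\bm/p$, give
\[
 \eta_{i^*}+\eta_j=\sum_{k\equiv j\ (\mathrm{mod}\ n')}B^{(p)}_k\ge L_p.
\]
It remains to show that $\eta_i\ge\eta_{i^*}$. The left side of \eqref{eq:BP} shows that $\eta_k$ is nondecreasing for $k\le\delta'/2$, and this settles the case $i\le\delta'/2$. The right side shows that $\eta_k\ge\eta_{k-a'}$ for all $k$. So if $i>\delta'/2$, then $\eta_i\ge\eta_{i'}$ for some $i'\in(\delta'/2-a',\delta'/2]$. Since $i'>i^*$, we have $\eta_{i'}\ge\eta_{i^*}$.
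\end{proof}

\subsection{The other divisors}

In this subsection $r$ is composite, $g$ is the least divisor of $r$ exceeding $p$, and
\begin{equation}\label{eq:exc}
 \bm\notin\{(4,4),\ (4,8),\ (4,12),\ (6,6),\ (9,9)\}.
\end{equation}
Let $\mathcal Z$ be the set of tuples $\bl=(\lambda^1,\ldots,\lambda^{\ell-1})$ in which $\lambda^1$ has at most $b/g-1$ parts, each at most $a/g-1$, and $\lambda^i$ has at most $n_i/g$ parts, each at most $m_i/g$, for $i\ge2$. Write $|\bl|$ for the weight. The weight enumerator of $\mathcal Z$ is $\qbinom{n/g-2}{a/g-1}Y^{(g)}(q)$, which is symmetric of degree
\[
 z=\delta/g^2-n/g+1.
\]

\begin{lem}\label{lem:lyndon}
We have $|\mathcal Z|\ge\sum_{d\mid r,\ d>p}L_d$.
\end{lem}

\begin{proof}
The number $|\mathcal Z|=\binom{n/g-2}{a/g-1}Y^{(g)}(1)$ counts the words of content $\bm/g$ that begin with the letter $1$ and do not end with it. By the Chen--Fox--Lyndon theorem \cite[Chapter~5]{Lot}, every word is uniquely a weakly decreasing product of Lyndon words.

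Fix a Lyndon word $y$ of content $\bm/r$. Send a Lyndon word $w$ of content $\bm/d$, where $d\mid r$ and $d\ge g$, to the word whose Lyndon factors are $w$ and $r/g-r/d$ copies of $y$. This word has content $\bm/g$. Every factor begins with $1$ and ends with another letter, so the whole word does too. The word determines $w$: it is the factor different from $y$ if there is one, and it is $y$ otherwise.
\end{proof}

Put $\sigma=5$ if $p=2$ and $\sigma=7$ if $p$ is odd. Let $Z(k)$ be the number of $\bl\in\mathcal Z$ with $2|\bl|\le k-\sigma$.

\begin{lem}\label{lem:second}
The set $\mathcal F_k$ has a subset of size $Z(k)$ that is disjoint from the subset in Lemma~\ref{lem:first}.
\end{lem}

\begin{proof}
We first choose a partition of each $w\in[5,a+4]$. For $a\ge6$, take the parts
\[
 \begin{cases}
 w,&\text{if $w$ is odd and }w<a,\\
 5\text{ and }w-5,&\text{if }w\ge a+3,\\
 3\text{ and }w-3,&\text{otherwise}.
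 \end{cases}
\]
These parts lie in $[3,a-1]$ and cost at most $6$ in total. At least one is odd, and any even one is at least $a-3>2(a/g-1)$. The only other possibility is $a=4$. Then $g=4$, the partition $\lambda^1$ is empty, and we take $(3,2)$, $(3,3)$, $(3,2,2)$ and $(3,3,2)$. Finally, if $p$ is odd, append a part $2$ to each chosen partition. We now have a partition $\mu_w$ of each $w\in[\sigma,\sigma+a-1]$.

Given $\bl$ counted by $Z(k)$, let $w$ be the element of this interval with $2|\bl|+w\equiv k\pmod a$. Then $2|\bl|+w\le k$. Double all parts of $\bl$, and adjoin the parts of $\mu_w$ to the first partition.

The result lies in $\mathcal F_k$ once we check the cost of $\nu^1$. If $a=4$, this cost is at most $8\le b$. Otherwise it is at most $2b/g+4$ for $p=2$, and at most $2b/g+6$ for odd $p$. By \eqref{eq:exc}, we have $b\ge12$ if $g=3$, and $b\ge8$ if $p=2$ and $g\ge4$. For odd $p$ we have $b\ge15$ and $g\ge5$. In each case the cost is at most $b$.

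To recover the doubled $\lambda^1$ from $\nu^1$, delete one part $2$ if $p$ is odd, and then keep the even parts not exceeding $2(a/g-1)$. So the map is injective. If $p=2$, then $\nu^1$ has an odd part. If $p$ is odd, then $\nu^1$ has a part $2$ and a larger part. This gives the disjointness.
\end{proof}

\begin{lem}\label{lem:Z}
If $u+v\ge\delta/p-n$, then $Z(u)+Z(v)\ge|\mathcal Z|$.
\end{lem}

\begin{proof}
By the symmetry of the weight enumerator, it suffices to have
\[
 \lfloor(u-\sigma)/2\rfloor+\lfloor(v-\sigma)/2\rfloor\ge z-1.
\]
This holds when $u+v\ge2z+2\sigma-1$. So it is enough to check that
\[
 \Theta:=\Bigl(\frac1p-\frac2{g^2}\Bigr)\delta-\Bigl(1-\frac2g\Bigr)n\ge2\sigma+1.
\]
The right side is $11$ for $p=2$ and $15$ for odd $p$. We have $\delta\ge ab$ and $n=a+b\le2b$. If $a=4$ and $\ell\ge3$, we even have $\delta\ge4b+16$. Under \eqref{eq:exc}, the following table covers all cases.
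\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 \text{case}&\text{conditions}&\text{lower bound for }\Theta\\\hline
 p=2,\ g=3&a\ge6,\ b\ge12&\frac5{18}ab-\frac13(a+b)\ge14\\
 p=2,\ g=4&a\ge8,\text{ or }a=4\text{ and }b\ge16&\frac38ab-\frac12(a+b)\ge14\\
 p=2,\ g=4&a=4,\ \ell\ge3,\ b\ge8&b+4\ge12\\
 p=2,\ g\ge5&a\ge10&\frac{21}{50}ab-(a+b)\ge22\\
 r=9&a\ge9,\ b\ge18&\frac{25}{81}ab-\frac79(a+b)\ge29\\
 p\text{ odd},\ r\ge15&a\ge5p,\ g^2\ge(p+2)^2\ge8p&\frac3{4p}ab-2b\ge\frac74b>26
\end{array}
\]
This completes the proof.
\end{proof}

\subsection{The two-coefficient inequality}

\begin{prop}\label{prop:two}
Let $s$ satisfy \eqref{eq:range} and $\gcd(s,r)=1$. Then \eqref{eq:two} holds for all $u,v\le D/2$ with $u+v=D-s$.
\end{prop}

\begin{proof}
If $\epsilon_p(u)=1$, then $u,v\not\equiv1\pmod p$ by \eqref{eq:eps}. By Lemmas~\ref{lem:floor}, \ref{lem:first} and~\ref{lem:eta}, the first family then supplies at least $L_p$ elements to $\mathcal F_u$ and $\mathcal F_v$ together. In view of \eqref{eq:F}, this proves \eqref{eq:two} for prime $r$.

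If $r$ is composite and \eqref{eq:exc} holds, then Lemmas~\ref{lem:floor} and \ref{lem:lyndon}--\ref{lem:Z} supply at least $\sum_{d>p}L_d$ further elements. So \eqref{eq:two} holds again.

For the five remaining pairs, we expand $C(q)=(q^{b+1};q)_{a-1}/(q^2;q)_{a-1}$.
\[
\begin{array}{c|c|c|l|l}
 \bm&D&\delta/p-n&L_d\ (d>1)&C_0,C_1,C_2,\ldots\\\hline
 (4,4)&9&0&L_2=1,\ L_4=1&1,0,1,1,2\\
 (4,8)&21&4&L_2=2,\ L_4=1&1,0,1,1,2,1,3,2,4,2,4\\
 (4,12)&33&8&L_2=3,\ L_4=1&1,0,1,1,2,1,3,2,4,3,5,4\\
 (6,6)&25&6&L_2=3,\ L_3=L_6=1&1,0,1,1,2,2,4,2,5,4,6,4,8\\
 (9,9)&64&9&L_3=3,\ L_9=1&1,0,1,1,2,2,4,4,7,8,10,12,17,18,24
\end{array}
\]
Later coefficients up to $D/2$ are bounded below by $C_k\ge C_{k-a}$. Recall that $u+v\ge\delta/p-n$. For $(9,9)$ the table gives $C_u+C_v\ge4=\Pi$.

In the other four cases, $u$ and $v$ have the same parity. If they are odd, then $\epsilon_2(u)=0$, and the table gives $C_u+C_v\ge\Pi-L_2$. The one exception is $\bm=(4,4)$ with $\max(u,v)=1$, where $\epsilon_4(u)=0$ by \eqref{eq:eps} and there is nothing to prove.

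If $u$ and $v$ are even, the table gives $C_u+C_v\ge\Pi$, with four exceptions:
\[
\begin{array}{c|c|c|c|l}
 \bm&\{u,v\}&s&C_u+C_v&\text{vanishing terms}\\\hline
 (4,4)&\{2,-2\}&9&1&\epsilon_4(u)\\
 (4,8)&\{2,2\}&17&2&\epsilon_4(u)\\
 (6,6)&\{4,2\}&19&3&\epsilon_3(u),\ \epsilon_6(u)\\
 (6,6)&\{4,4\}&17&4&\epsilon_3(u)
\end{array}
\]
In the first three rows the listed terms vanish because $s\equiv1\pmod d$ and $d\nmid u$. In the last row we use \eqref{eq:eps}. Thus \eqref{eq:two} holds in every row.
\end{proof}

\section{Comparison of the coefficients of $B(q)$ and $C(q)$}\label{sec:compare}

Since $B=[n]_qC$, the number $B_k/n$ is an average of $n$ consecutive coefficients of $C$. We show that it also approximates each of them, up to a constant factor and a shift of order $n$. The first lemma allows us to trade constant factors for such shifts.

\begin{lem}\label{lem:double}
If $k\le\delta/3$ and $j\ge0$, then $B_k\ge2^jB_{k-(2j+4)n}$.
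\end{lem}

\begin{proof}
Put $F(k)=\sum_{i\le k}B_i$. This is the number of words of content $\bm$ with at most $k$ inversions \cite[Section~1.7]{Sta}. A word counted by $F(k-2n)$ has at least $\delta-k$ pairs of positions whose letters are in strictly increasing order. Exchange the letters of one such pair. The new word has at most $k$ inversions, and the chosen pair is one of them. Hence $(\delta-k)F(k-2n)\le kF(k)$, and so
\[
 F(k)\ge2F(k-2n)\qquad(k\le\delta/3).
\]
By unimodality, $2nB_k\ge F(k)-F(k-2n)\ge F(k)/2$ and $F(k)\ge2nB_{k-2n}$ in this range. Therefore
\[
 4nB_k\ge F(k)\ge2^{j+1}F\bigl(k-(2j+2)n\bigr)\ge2^{j+2}n\,B_{k-(2j+4)n}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sandwich}
If $\delta\ge396n$ and $k\le\delta/2-9n$, then
\[
 3^{-5}B_{k-7n}\le nC_k\le3^5B_{k+7n}.
\]
\end{lem}

\begin{proof}
Since $\delta<n^2/2$, we have $n>792$. Some of the $m_i$ have a sum $x$ with $4\le x\le n/2$. Indeed, if $m_\ell\ge n/2$, take $x=n-m_\ell\ge\delta/n$. If $4\le m_\ell<n/2$, take $x=m_\ell$. If $m_\ell\le3$, take $x=m_1+m_2$.

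Put $y=n-x$. Then $B=\qbinom nxY$, where $Y$ is a product of Gaussian polynomials. For $-5\le t\le5$, define
\[
 P^{[t]}(q)=\qbinom{n-1+t}{x-1}Y(q),\qquad C^{[t]}(q)=\frac{P^{[t]}(q)}{[x]_q}.
\]
Thus $C^{[0]}=C$ and $C^{[t]}_i=\sum_{j\ge0}\Delta P^{[t]}_{i-jx}$. Each $P^{[t]}$ has degree at least $\delta-3n$. All indices below are at most $\delta/2-2n$, so they lie in the range where the coefficients of $B$ and of every $P^{[t]}$ are nondecreasing.

Lemma~\ref{lem:kernel}(ii) gives $C^{[-5]}_{k-w}\le C_k\le C^{[5]}_{k+w}$ for $2\le w\le x+1$. Summing over $w$, we obtain
\begin{equation}\label{eq:avg}
 P^{[-5]}_{k-2}\le xC_k\le P^{[5]}_{k+x+1}.
\end{equation}

Suppose that $[\xi]_qU=[\xi']_qU'$, where $\xi\le n+1$ and the coefficients of $U$ and $U'$ are nondecreasing up to index $i$. Comparing the coefficients of $q^i$ gives $\xi U_{i-n}\le\xi'U'_i$. Apply this to the identities
\[
 [y+t]_qP^{[t]}=[n-1+t]_qP^{[t-1]}\quad(-4\le t\le5),\qquad [n]_qP^{[0]}=[x]_qB.
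\]
Since $n-1+t\le3(y+t)$, we get
\[
 P^{[t]}_{i-n}\le3P^{[t-1]}_i,\qquad nP^{[0]}_{i-n}\le xB_i,\qquad xB_{i-n}\le nP^{[0]}_i.
\]
Together with \eqref{eq:avg}, these inequalities give
\[
 3^{-5}\frac xnB_{k-7n}\le3^{-5}P^{[0]}_{k-6n}\le xC_k\le3^5P^{[0]}_{k+6n}\le3^5\frac xnB_{k+7n}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kappa}
Let $\delta\ge396n$. Then there is a least integer $\kappa$ with $B_\kappa\ge pM_p$, and the following hold.
\begin{itemize}
\item[\rm(i)] $\kappa\le\delta/4+9n$ and $\tau=\delta+1-2\kappa$.
\item[\rm(ii)] $C_k\ge\Pi$ for $\kappa+31n\le k\le D/2$.
\item[\rm(iii)] $C_k<\Pi/2$ for $k<\kappa-29n$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Put $j=\lceil\delta/(2p^2)\rceil$ and $k_1=pj+p-1\le\delta/4+n$. By \eqref{eq:F} and Lemma~\ref{lem:first},
\[
 B_{k_1}=\sum_{k_1-n<k\le k_1}C_k\ge(p-1)\sum_{j-n/p<i\le j}\eta_i
 =(p-1)\sum_{i\le j}B^{(p)}_i\ge\frac{(p-1)M_p}2\ge\frac{pM_p}4.
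\]
Lemma~\ref{lem:double} gives $B_{k_1+8n}\ge pM_p$. The formula for $\tau$ follows from symmetry and unimodality. Note that $\kappa+24n\le\delta/3$.

(ii) By Lemma~\ref{lem:reflect}(iii), we may assume $k<\kappa+32n$. Lemmas~\ref{lem:sandwich}, \ref{lem:double} and~\ref{lem:Pi} give
\[
 nC_k\ge3^{-5}B_{\kappa+24n}\ge3^{-5}2^{10}B_\kappa\ge4pM_p\ge n\Pi.
\]

(iii) The same lemmas give
\[
 nC_k\le3^5B_{\kappa-1-22n}\le3^52^{-9}B_{\kappa-1}<pM_p/2\le n\Pi/2.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:range}}]
Propositions~\ref{prop:two} and~\ref{prop:criterion}(ii) show that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:criterion}(i).

Now let $\bm=(p,n-p)$. Then $r=p$, $L_p=1$ and $T=D$. Let $s=D-1+t$ lie outside \eqref{eq:range}, so that $t\ge2$ and $t\nmid p+1$. By Proposition~\ref{prop:criterion}(i), we may assume $p\nmid s$. Let $w\in[1,p-1]$ be the inverse of $s\equiv t$ modulo $p$. Since $tw\notin\{1,p+1\}$, we have $tw\ge2p+1$, and so $(t-1)w>p$. Hence some $i\in[1,t-2]$ satisfies $iw\le p<(i+1)w$.

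Take $u=-i$ and $v=D-s-u=i+1-t$. Both are negative. Modulo $p$, the progression $u+js$ first meets the class $0$ at $j=iw$. It first meets the class $1$ at $J=(i+1)w-p<iw$. Proposition~\ref{prop:criterion}(iii) gives $[q^{u+Js}]G_s=-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:PS}}]
For $r=1$, use Lemma~\ref{lem:reflect}. Otherwise $\gcd(n+1,r)=1$, and we need only check that $s=n+1$ satisfies \eqref{eq:range}. We have
\[
 \delta=\tfrac12\sum_im_i(n-m_i)\ge\tfrac12n(n-m_\ell).
\]
If $p=2$, then $n-m_\ell\ge4$ by hypothesis, so $n+1\le\delta/2+1$. If $p=3$, then $n-m_\ell\ge3$, so $n+1\le2\delta/3+1$. If $p\ge5$, then $T\ge4(n/2-1)\ge n+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cutoff}}]
(i) If $\delta<396n$, then $\tau\le\delta+1$ leaves no $s$ to consider. Otherwise let $u,v\le D/2$ and $u+v=D-s$. Then $u+v\ge2\kappa+399n$, so $\max(u,v)\ge\kappa+31n$. Proposition~\ref{prop:kappa}(ii) gives $C_u+C_v\ge\Pi$, and Proposition~\ref{prop:criterion}(ii) applies.

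(ii) Choose $u\equiv1-s\pmod r$ with $|u-(D-s)/2|\le r/2$, and put $v=D-s-u$. Then $u,v\le(D-s+r)/2$. If $\delta<396n$, both numbers are negative, so $C_u=C_v=0$. Otherwise $u,v\le\kappa-200n$, so $C_u,C_v<\Pi/2$ by Proposition~\ref{prop:kappa}(iii). In that case also $s>\delta/2>\kappa$, by Proposition~\ref{prop:kappa}(i). In both cases $u,v<s$, and Proposition~\ref{prop:criterion}(iii) gives
\[
 [q^{u+s}]G_s=C_u+C_v-\Pi<0.\qedhere
\]
\end{proof}

The last proof is a standard large deviation argument. For $\ell=2$, much finer asymptotics of $B_k$ were obtained by Melczer, Panova and Pemantle \cite{MPP}.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:limit}}]
By Proposition~\ref{prop:kappa}(i), we must show that $\kappa/n^2\to\alpha$. Stirling's formula gives $n^{-1}\log(pM_p)\to H/p$. For $y>0$, Riemann sums give
\[
 \frac1n\log B(e^{-y/n})\to\int_0^1\log(1-e^{-yt})\,dt-\sum_i\int_0^{\rho_i}\log(1-e^{-yt})\,dt=\Lambda(y).
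\]
Since $\Lambda(0+)=H$ and $\Lambda(\infty)=0$, the maximum defining $\alpha$ is attained at some $y_0>0$. At this point $\Lambda(y_0)+\alpha y_0=H/p$ and $\Lambda'(y_0)=-\alpha$.

The inequality $pM_p\le B_\kappa\le B(e^{-y_0/n})e^{y_0\kappa/n}$ gives $\liminf\kappa/n^2\ge\alpha$. In particular, $\alpha\le\frac14\lim\delta/n^2$.

Conversely, fix a small $\varepsilon>0$. For $0<\xi<y_0$,
\[
 \sum_{|k/n^2-\alpha|>\varepsilon}B_ke^{-y_0k/n}\le\sum_\pm B\bigl(e^{-(y_0\pm\xi)/n}\bigr)e^{n\xi(\pm\alpha-\varepsilon)}.
\]
As $\Lambda'(y_0)=-\alpha$, the right side is exponentially smaller than $B(e^{-y_0/n})$ when $\xi$ is small. Hence some $k\le(\alpha+\varepsilon)n^2$ satisfies $\log B_k\ge n(H/p-y_0\varepsilon-o(1))$. Put $j=\lceil2y_0\varepsilon n\rceil$. For small $\varepsilon$ and large $n$ we have $k+(2j+4)n\le\delta/3$, and Lemma~\ref{lem:double} gives $B_{k+(2j+4)n}\ge pM_p$. Thus $\limsup\kappa/n^2\le\alpha+(1+4y_0)\varepsilon$. Now let $\varepsilon\to0$.
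\end{proof}

\begin{rem}\label{rem:window}
In Theorem~\ref{thm:cutoff}, the error $400n$ cannot be replaced by $o(n)$, whatever number is used in place of $\tau$. Take $\bm=(p,p)$ with $p\equiv1\pmod3$. Both $D+2$ and $D+p$ are coprime to $p$. By Theorem~\ref{thm:range}, the series $G_{D+2}(q)$ has a negative coefficient, while $R_{D+p}(q)\ge_q0$. These two exponents differ by $n/2-2$. So the good exponents need not form an initial segment of the integers coprime to $r$. For $\bm\ne(p,n-p)$, we do not have a closed description of the good exponents that lie outside \eqref{eq:range} and within $400n$ of $\tau$.
\end{rem}

\end{document}
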